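\documentclass[11pt,letterpaper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fnm}{\F^{n\times m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rk}{\textnormal{rk}}
\newcommand{\rs}{\textnormal{rs}}
\newcommand{\Tr}{\textnormal{Tr}}
\newcommand{\piv}{\textnormal{piv}}
\newcommand{\rpiv}{\textnormal{rpiv}}
\newcommand{\spn}{\textnormal{span}}
\newcommand{\inner}[1]{\langle{#1}\rangle}
\newcommand{\Gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{\textbf{A Product Formula for the Pivot Partition\\ of a Matrix Space}}
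\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gluesing-Luerssen and Ravagnani determined the dual of the pivot partition of
$\F_q^{n\times m}$ and wrote its Krawtchouk coefficients as alternating double sums
involving the rank distribution of a Ferrers diagram. We show, by summing over one
column at a time, that each coefficient is a product of $m$ elementary factors.
The proof needs only the orthogonality of characters. The duality can be read off from
the product, and the coefficients of the row-space partition are a special case of it.
Expanding the product gives back the double sum, together with a power of~$q$ that is
missing from the original statement. Finally, we give short proofs of the formula for the
rank distribution of a Ferrers diagram and of the monotonicity of its degree.
\end{abstract}

\section*{Introduction}

A MacWilliams identity computes how the words of a dual code are distributed over the blocks of
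a partition from similar data for the code itself. The coefficients in such an identity are
character sums over the blocks, called \textit{Krawtchouk coefficients}, and the work lies in
evaluating them. For matrices over a finite field sorted by rank, this was done by
Delsarte~\cite{Del78}.

Gluesing-Luerssen and Ravagnani~\cite{GLR} treat two finer partitions of $\F_q^{n\times m}$,
the \textit{row-space partition} and the \textit{pivot partition}. Their computations
culminate in \cite[Thm.~5.6]{GLR}, the formula for the Krawtchouk coefficients of the pivot
partition, which we take to be the main theorem of that paper. It is reached in four stages.
The dual partitions are identified by means of group actions and general facts on reflexive
partitions. The row-space coefficients are found by M\"obius inversion in the subspace lattice.
These are then added up over all subspaces with given pivots, which requires counting
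echelon forms by the dimension of their intersection with a fixed subspace. The result involves
the rank distribution of a Ferrers diagram, which is made explicit by a double induction.
We know of no other proof.

In this paper we evaluate the character sum directly. If all columns but the last are fixed,
then the last one runs over a subspace or over the complement of a subspace. The sum over
this column is a constant when the other columns lie in the kernel of a certain linear
form, and is zero otherwise. What is left is a sum of the same kind inside that kernel.
Hence the coefficient is a product with one factor per column (Theorem~\ref{T-Prod}).
This one induction replaces all four stages, and its outcome is more explicit than the original
formula. To show that nothing is lost, we also expand the product into the form given
in~\cite{GLR}. That form has to be corrected by a power of~$q$; we prove the corrected identity
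for all parameters (Theorem~\ref{T-Sum}) and give a $2\times2$ example showing that the
correction is necessary. The results of~\cite{GLR} on extremal codes and on
partition-preserving maps are not discussed here.

Several ingredients have precedents. Reducing the size of the matrices is a classical way of
finding the coefficients of the rank partition; see Delsarte~\cite{Del76,Del78} and, for a general
framework, Kawamura~\cite{Kaw}. There it leads to Pascal-type recursions that remain to be solved,
whereas for pivots the recursion has a single term. The case $n=1$ of our formula is familiar from
the ordered Hamming scheme~\cite{MS99}. Products of a similar shape occur for supercharacters of
the unitriangular group (see~\cite{DT09}) and in Koelink's work on the Hecke algebra of
type~$B$~\cite{Koe00}. The identity that converts our product into a sum is Haglund's matrix
version \cite[Cor.~2]{Hag98} of the factorization theorem of Garsia/Remmel~\cite{GaRe86}; we include
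a proof. To our knowledge, the product formula for the pivot partition has not been
observed before.

\paragraph*{Outline.}
Section~\ref{S-Prelim} fixes the terminology. Section~\ref{S-Prod} contains the product formula
and the duality of the pivot and reverse-pivot partitions. In Section~\ref{S-Sum} we deduce the
formulas of~\cite{GLR} for the pivot and row-space partitions. Section~\ref{S-Ferrers},
which is not needed for the earlier ones, deals with the rank distribution of a Ferrers diagram.

\section{Partitions and Character Sums}\label{S-Prelim}

In this section we collect the definitions and the two standard identities that we use.
Let $\F=\F_q$, let $\chi$ be a non-trivial character of $(\F,+)$, and let $n,m\geq1$.
No inequality between $n$ and~$m$ is assumed. We write $[m]=\{1,\ldots,m\}$. A matrix $A\in\Fnm$
has columns $A_1,\ldots,A_m$ and row space $\rs(A)\leq\F^m$. Orthogonal complements refer to the
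standard inner product on $\F^m$ and to the form
\[
  \inner{A,B}=\Tr(AB^\top)=\sum_{j=1}^m B_j^\top A_j
\]
on $\Fnm$.

\begin{defi}\label{D-Piv}
For a sequence $v=(v_1,\ldots,v_m)$ in an $\F$-vector space, the sets of \textbf{pivots} and
\textbf{reverse pivots} are
\[
  \piv(v)=\{j\mid v_j\notin\spn(v_1,\ldots,v_{j-1})\},\qquad
  \rpiv(v)=\{j\mid v_j\notin\spn(v_{j+1},\ldots,v_m)\}.
\]
We apply these notions to a matrix through its sequence of columns. The non-empty fibers of the maps
$\piv$, $\rpiv$ and $\rs$ on $\Fnm$ form the \textbf{pivot partition} $\cP^\piv$, the
\textbf{reverse-pivot partition} $\cP^\rpiv$ and the \textbf{row-space partition} $\cP^\rs$.
\end{defi}

Both $\piv(v)$ and $\rpiv(v)$ have $\dim\spn(v)$ elements. For a matrix they are the pivot positions
produced by Gaussian elimination from the left and from the right, respectively.

\begin{defi}
Let $\cP=(P_i)_i$ be a partition of $\Fnm$. Its \textbf{dual} $\widehat{\cP}=(Q_j)_j$ consists of
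the fibers of the map
$B\longmapsto\big(\sum_{A\in P_i}\chi(\inner{A,B})\big)_i$.
The value of the $i$-th sum on $Q_j$ is the \textbf{Krawtchouk coefficient} $K(\cP;i,j)$.
A partition is \textbf{self-dual} if it equals its dual, and \textbf{reflexive} if it equals the
dual of its dual.
\end{defi}

The first identity is the orthogonality relation: if $f$ is a linear form on a finite
$\F$-vector space~$V$, then
\begin{equation}\label{e-Orth}
  \sum_{v\in V}\chi(f(v))=\begin{cases}|V|&\text{if }f=0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For a code $\cC\leq\Fnm$, summing $\chi(\inner{A,B})$ over $(A,B)\in P_i\times\cC$ in both orders
and using~\eqref{e-Orth} gives the MacWilliams identity
$|\cC|\,|\cC^\perp\cap P_i|=\sum_j K(\cP;i,j)\,|\cC\cap Q_j|$.

The second identity is only needed to rewrite products as sums. Put
$(w;q)_d=\prod_{i=0}^{d-1}(1-wq^i)$. The $q$-binomial theorem states that
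$(w;q)_d=\sum_{t\geq0}(-w)^tq^{\binom t2}\Gauss{d}{t}$, where the $q$-binomial coefficient
$\Gauss{d}{t}$ is zero for $t>d$. Since $\binom{\ell-t}{2}=\binom\ell2-t(\ell-1)+\binom t2$, it yields
\begin{equation}\label{e-Binom}
  (-1)^\ell q^{\binom\ell2}\,(q^{n-\ell+1};q)_d
  =\sum_{t=0}^m(-1)^{\ell-t}q^{nt+\binom{\ell-t}{2}}\Gauss{d}{t}
  \qquad\text{for }0\leq d\leq\ell\leq m.
\end{equation}

\section{The Krawtchouk Coefficients as Products}\label{S-Prod}

In this section we prove the main result. For $\lambda,\mu\subseteq[m]$ and $j\in[m]$ set
\[
  a_j=|\{i\in\lambda\mid i<j\}|,\qquad b_j=|\{i\in\mu\mid i>j\}|.
\]

\begin{theo}\label{T-Prod}
Let $\lambda\subseteq[m]$, let $B\in\Fnm$, and let $\mu=\rpiv(B)$. Then
\[
  \sum_{\substack{A\in\Fnm\\ \piv(A)=\lambda}}\chi(\inner{A,B})=\prod_{j=1}^m\kappa_j,
  \qquad\text{where }\
  \kappa_j=\begin{cases}
     q^{a_j}&\text{if }j\notin\lambda,\\
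     -q^{a_j}&\text{if }j\in\lambda\cap\mu,\\
     q^{n-b_j}-q^{a_j}&\text{if }j\in\lambda\setminus\mu.
  \end{cases}
\]
\end{theo}

\begin{proof}
Regard the columns of $B$ as linear forms on $\F^n$. The claim then reads as follows:
if $E$ is a space of dimension $n\geq0$ and $f_1,\ldots,f_m$ are linear forms on $E$ with
$\rpiv(f_1,\ldots,f_m)=\mu$, then
\[
  S:=\sum_{\substack{v\in E^m\\ \piv(v)=\lambda}}\ \prod_{j=1}^m\chi(f_j(v_j))=\prod_{j=1}^m\kappa_j.
\]
We induct on $m$. For $m=0$ both sides are~$1$. Let $m\geq1$ and $H=\ker f_m$, and note that
$m\in\mu$ if and only if $f_m\neq0$.

Fix $v_1,\ldots,v_{m-1}$ with pivot set $\lambda\setminus\{m\}$. Their span $V$ has dimension $a_m$.
The vector $v_m$ runs over $V$ if $m\notin\lambda$, and over $E\setminus V$ if $m\in\lambda$.
We apply~\eqref{e-Orth} to $f_m$ on $V$ and on~$E$. If $V\not\leq H$, both sums vanish.
If $V\leq H$, the sum over $V$ is $q^{a_m}$, while the sum over $E$ is $0$ for $m\in\mu$ and
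$q^n=q^{n-b_m}$ for $m\notin\mu$. In every case, then, the sum of $\chi(f_m(v_m))$ over the admissible
$v_m$ is $\kappa_m$ if $V\leq H$ and $0$ otherwise. Therefore
\begin{equation}\label{e-Step}
  S=\kappa_m\sum_{\substack{v\in H^{m-1}\\ \piv(v)=\lambda\setminus\{m\}}}\
    \prod_{j=1}^{m-1}\chi(f_j(v_j)).
\end{equation}

The linear forms that vanish on $H$ are the multiples of $f_m$. Hence for $j<m$ we have
\[
  f_j|_H\in\spn(f_{j+1}|_H,\ldots,f_{m-1}|_H)\ \Longleftrightarrow\ f_j\in\spn(f_{j+1},\ldots,f_m),
\]
that is, $\rpiv(f_1|_H,\ldots,f_{m-1}|_H)=\mu\setminus\{m\}$. For $j<m$, passing from
$(E,\lambda,\mu)$ to $(H,\lambda\setminus\{m\},\mu\setminus\{m\})$ does not change $a_j$, and it
lowers $n$ and $b_j$ by the same amount, namely $1$ if $m\in\mu$ and $0$ otherwise.
So it does not change $\kappa_j$, and by induction the sum in~\eqref{e-Step} equals
$\kappa_1\cdots\kappa_{m-1}$.
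\end{proof}

The proof did not require knowing the dual partition in advance. We obtain it as a consequence.

\begin{cor}[see also {\cite[Cor.~2.8]{GLR}}]\label{C-Dual}
The partitions $\cP^\piv$ and $\cP^\rpiv$ are dual to each other, and hence reflexive.
If $\lambda$ and $\mu$ index blocks of $\cP^\piv$ and $\cP^\rpiv$, respectively, then
\begin{equation}\label{e-Prod}
  K(\cP^\piv;\lambda,\mu)=(-1)^{|\lambda|}\,q^{\sum_{i\in\lambda}(m-i)}
  \prod_{i\in\lambda\setminus\mu}\big(1-q^{n-a_i-b_i}\big).
\end{equation}
\end{cor}

\begin{proof}
The sums in Theorem~\ref{T-Prod} depend on $B$ only through $\mu$. They also determine~$\mu$:
the sum for $\lambda=\{j\}$ is $-q^{m-j}<0$ if $j\in\mu$, and it is $q^{m-j}(q^{n-b_j}-1)\geq0$
if $j\notin\mu$, since $b_j\leq\rk(B)\leq n$. Thus $\widehat{\cP^\piv}=\cP^\rpiv$.
Reversing the order of the columns preserves $\inner{\cdot,\cdot}$ and exchanges the two
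partitions, so $\widehat{\cP^\rpiv}=\cP^\piv$ as well. For~\eqref{e-Prod}, extract $q^{a_j}$ from
each $\kappa_j$ and use $\sum_{j=1}^m a_j=\sum_{i\in\lambda}(m-i)$.
\end{proof}

This completes the determination of the dual partition and of the Krawtchouk coefficients,
and with them of the MacWilliams identity for the pivot partition.

\section{The Krawtchouk Coefficients as Alternating Sums}\label{S-Sum}

In this section we recover the expressions given in~\cite{GLR}. The row-space partition, from which
the original argument starts, corresponds to the case of Theorem~\ref{T-Prod} in which every column
is a pivot.

\begin{cor}[see also {\cite[Cor.~2.6, Thm.~3.3]{GLR}}]\label{C-RS}
The partition $\cP^\rs$ is self-dual. If $U,V\leq\F^m$ index two of its blocks, $u=\dim U$ and
$d=\dim(U\cap V^\perp)$, then
\[
  K(\cP^\rs;U,V)=(-1)^uq^{\binom u2}(q^{n-u+1};q)_d
  =\sum_{t=0}^m(-1)^{u-t}q^{nt+\binom{u-t}{2}}\Gauss{d}{t}.
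\]
\end{cor}

\begin{proof}
Let $\rs(B)=V$. Choose $G\in\F^{u\times m}$ whose rows form a basis of $U$ and whose last $d$ rows
span $U\cap V^\perp$. The matrices with row space $U$ are uniquely of the form $MG$ with
$M\in\F^{n\times u}$ and $\piv(M)=[u]$, and we have $\inner{MG,B}=\inner{M,BG^\top}$.
The map $g\longmapsto Bg^\top$ on $U$ has kernel $U\cap V^\perp$. So the first $u-d$ columns of
$BG^\top$ are independent and the others are zero, whence $\rpiv(BG^\top)=[u-d]$.
Theorem~\ref{T-Prod} gives
\[
  \sum_{\rs(A)=U}\chi(\inner{A,B})=\prod_{j=1}^{u-d}(-q^{j-1})\prod_{j=u-d+1}^u(q^n-q^{j-1})
  =(-1)^uq^{\binom u2}(q^{n-u+1};q)_d,
\]
and~\eqref{e-Binom} turns this into the stated sum. These values depend on $B$ only through~$V$.
They determine $V$, because for a line $U$ the value is $q^n-1$ if $U\leq V^\perp$ and $-1$
otherwise. Hence $\cP^\rs$ is self-dual.
\end{proof}

For the pivot partition we need one more notion.

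\begin{defi}
For integers $0\leq c_1\leq\ldots\leq c_k$, the \textbf{Ferrers diagram} $\cF=[c_1,\ldots,c_k]$ is the
set of positions $(i,j)$ with $j\in[k]$ and $1\leq i\leq c_j$. We denote by $\F[\cF]$ the space of
matrices with $k$ columns (and any fixed number of rows, at least~$c_k$) that vanish outside~$\cF$,
and by $P_r(\cF)$ the number of its elements of rank~$r$. For an empty diagram, $P_0=1$ and
$P_r=0$ for $r>0$.
\end{defi}

In a matrix of $\F[\cF]$, the first $j-1$ columns lie in the $c_j$-dimensional space from which
column~$j$ is chosen. If they have rank $r$, it follows that
\begin{equation}\label{e-Column}
  \text{$q^r$ choices of column $j$ keep the rank, and $q^{c_j}-q^r$ choices raise it by one.}
\end{equation}

\begin{lemma}[{\cite[Cor.~2]{Hag98}}]\label{L-Fact}
For $\cF=[c_1,\ldots,c_k]$ we have
$\ \sum_{r=0}^kP_r(\cF)\,(w;q)_{k-r}=\prod_{j=1}^k(q^{c_j}-wq^{j-1})$.
\end{lemma}

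\begin{proof}
The left side is the sum of $(w;q)_{k-\rk(M)}$ over $M\in\F[\cF]$. By~\eqref{e-Column}, the matrices
with given first $k-1$ columns, of rank $r$ say, contribute
\[
  q^r(w;q)_{k-r}+(q^{c_k}-q^r)(w;q)_{k-1-r}=(q^{c_k}-wq^{k-1})\,(w;q)_{k-1-r}.
\]
The claim follows by induction on $k$, the case $k=0$ being trivial.
\end{proof}

Now let $\lambda$ and $\mu$ be as in Corollary~\ref{C-Dual}. Let $\cF$ be the Ferrers diagram whose
rows are labeled by $\lambda\setminus\mu$ and whose columns are labeled by $\mu\setminus\lambda$,
both in increasing order, and which contains the position labeled $(i,j)$ exactly when $i<j$.
This is the diagram used in \cite[Thm.~5.6]{GLR}. Set
\[
  e=\big|\{(i,j)\mid i\in\lambda,\ j\in[m]\setminus\lambda,\ i<j\}\big|-|\cF|\ \geq 0.
\]

\begin{theo}[{\cite[Thm.~5.6]{GLR}}, corrected]\label{T-Sum}
With $\ell=|\lambda|$ and $x=|\lambda\setminus\mu|$ we have
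\[
  K(\cP^\piv;\lambda,\mu)=q^{e}\sum_{t=0}^m(-1)^{\ell-t}q^{nt+\binom{\ell-t}{2}}
  \sum_{r=0}^{x}P_r(\cF)\Gauss{x-r}{t}.
\]
\end{theo}

\begin{proof}
For $i\in\lambda\setminus\mu$, let $x_i$, $y_i$ and $s_i$ count the elements larger than $i$ in
$\lambda\setminus\mu$, $\mu\setminus\lambda$ and $\lambda\cap\mu$, respectively. Then
$a_i=\ell-1-x_i-s_i$ and $b_i=y_i+s_i$. With $w=q^{n-\ell+1}$ this gives
\[
  1-q^{n-a_i-b_i}=q^{-y_i}(q^{y_i}-wq^{x_i}).
\]
The row of $\cF$ labeled $i$ has length $y_i$, so $\sum_iy_i=|\cF|$. Counting the pairs $i<j$ in
$[m]$ with $i\in\lambda$ gives $\sum_{i\in\lambda}(m-i)=\binom\ell2+e+|\cF|$.
Thus~\eqref{e-Prod} becomes
\[
  K(\cP^\piv;\lambda,\mu)=q^e\,(-1)^\ell q^{\binom\ell2}
  \prod_{i\in\lambda\setminus\mu}(q^{y_i}-wq^{x_i}).
\]
Reflect $\cF$ in the anti-diagonal, that is, transpose it and reverse the order of the rows and of
the columns. This does not affect $P_r(\cF)$, and it gives a Ferrers diagram with $x$ columns in
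which column number $x_i+1$ has height $y_i$. By Lemma~\ref{L-Fact} the last product therefore
equals $\sum_{r=0}^xP_r(\cF)(w;q)_{x-r}$. Now apply~\eqref{e-Binom} with $d=x-r$.
\end{proof}

\begin{rem}\label{R-Factor}
In the arXiv version of~\cite{GLR} the formula is stated without the factor $q^e$, but this factor
is needed. Take $n=m=2$, $\lambda=\{1\}$ and $\mu=\emptyset$. Then $B=0$, and the coefficient is the
number of matrices whose first column is non-zero and whose second column is a multiple of the
first. This number is $q(q^2-1)$, whereas the double sum is $q^2-1$. The factor is lost in
\cite[Lem.~5.4]{GLR}. A reduced row echelon form with pivots $\lambda$ has $|\cF|+e$ free entries, and
the count made there leaves out the $e$ entries on which the rank condition does not depend.
The original argument goes through once these are included.
\end{rem}

\begin{exa}
Let $m=7$, $n\geq4$, $\lambda=\{1,4,6\}$ and $\mu=\{1,2,5,7\}$, which is the situation of
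\cite[Ex.~5.5]{GLR}. Here $a_i+b_i=3$ for $i=4,6$, so~\eqref{e-Prod} gives at once
\[
  K(\cP^\piv;\lambda,\mu)=-q^{10}(1-q^{n-3})^2.
\]
In Theorem~\ref{T-Sum} we have $\cF=[0,1,2]$ and $e=4$, with $P_0(\cF)=1$, $P_1(\cF)=2q^2-q-1$ and
$P_2(\cF)=q(q-1)^2$. This leads to the same value, $q^4(-q^6+2q^{n+3}-q^{2n})$.
\end{exa}

\section{Rank Distributions of Ferrers Diagrams}\label{S-Ferrers}

In this last section we make the numbers $P_r(\cF)$ in Theorem~\ref{T-Sum} explicit and study their
degree in~$q$. Both results are from~\cite{GLR}, and both follow quickly from~\eqref{e-Column}.

\begin{theo}[{\cite[Thm.~5.3]{GLR}}]\label{T-Rank}
For $\cF=[c_1,\ldots,c_m]$ and $r\geq0$ we have
\[
  P_r(\cF)=\sum_{1\leq i_1<\ldots<i_r\leq m}q^{rm-i_1-\ldots-i_r}\prod_{s=1}^r(q^{c_{i_s}-s+1}-1).
\]
More precisely, each summand is the number of $M\in\F[\cF]$ with $\piv(M)=\{i_1,\ldots,i_r\}$.
\end{theo}

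\begin{proof}
Let $\lambda=\{i_1,\ldots,i_r\}$ and choose the columns from left to right. By~\eqref{e-Column},
column $j$ multiplies the number of partial matrices by $q^{a_j}$ if $j\notin\lambda$, and by
$q^{a_j}(q^{c_j-a_j}-1)$ if $j\in\lambda$. (This is also true when that number is already zero.)
It remains to note that $a_{i_s}=s-1$ and $\sum_ja_j=\sum_s(m-i_s)$.
\end{proof}

As in \cite[Cor.~7.8]{GLR}, a closed formula for the $q$-rook polynomials $R_r(\cF;q)$
of~\cite{GaRe86} now follows from Haglund's identity
$P_r(\cF)=(q-1)^rq^{|\cF|-r}R_r(\cF;q^{-1})$; see \cite[Thm.~1]{Hag98}.

The next result is proved in~\cite{GLR} by a case analysis of rook placements. It can also be
derived from the exact formula of Gruica/Ravagnani~\cite{GR} for the trailing degree of
$R_r(\cF;q)$. Like them, we delete the last column, but we do not need to know the degrees.

\begin{theo}[{\cite[Cor.~7.2, Thm.~7.13]{GLR}}]
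For $\cF=[c_1,\ldots,c_m]$, each $P_r(\cF)$ is a polynomial in $q$ with integer coefficients.
If $r\geq1$ and $P_r(\cF)\neq0$, then $\deg P_r(\cF)>\deg P_{r-1}(\cF)$.
\end{theo}

\begin{proof}
We induct on $m$, the case $m=0$ being trivial. Let $\cF'=[c_1,\ldots,c_{m-1}]$.
By~\eqref{e-Column},
\begin{equation}\label{e-Rec}
  P_r(\cF)=q^rP_r(\cF')+(q^{c_m}-q^{r-1})P_{r-1}(\cF')\qquad\text{for }r\geq1,
\end{equation}
so $P_r(\cF)\in\Z[q]$. Suppose that $P_r(\cF)\neq0$. Then over some finite field there is a matrix
of rank $r$ supported on~$\cF$. Hence $c_m\geq r$. Keeping $r-1$ independent columns among its first
$m-1$ and replacing the others by zero shows that $P_{r-1}(\cF')\neq0$. The second summand
in~\eqref{e-Rec} thus has degree $D=c_m+\deg P_{r-1}(\cF')$. Both summands count matrices, so they are
non-negative at every prime power and their leading terms cannot cancel. Therefore
$\deg P_r(\cF)\geq D$.

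If $r=1$, then $\deg P_0(\cF)=0<D$. If $r\geq2$, apply~\eqref{e-Rec} with $r-1$ in place of~$r$.
The two summands have degrees $r-1+\deg P_{r-1}(\cF')$ and $c_m+\deg P_{r-2}(\cF')$. The first is
less than $D$ because $c_m\geq r$, and the second is less than $D$ by induction.
Hence $\deg P_{r-1}(\cF)<D$.
\end{proof}

\end{document}
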